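\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Arithmetic degrees by counting dimensions]
{Arithmetic degrees of generic orbits by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Matsuzawa's theorem that a generic orbit of a dominant rational self-map has a well-defined arithmetic degree.
If the limit did not exist, the powers of a certain space of rational functions would grow faster than Hilbert's theorem allows.
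The same count, combined with an inequality from linear algebra, shows that the limit is a ratio of two consecutive dynamical degrees.
\end{abstract}

\subjclass[2020]{Primary 37P15; Secondary 37P55, 11G50}
\keywords{Arithmetic degree, Dynamical degree, Generic orbit, Hilbert function}

\maketitle
\tableofcontents

\section{Introduction}

Consider a projective variety $X$ over $\QQ$ and a dominant rational map $f\colon X\dashrightarrow X$.
Write $X_f(\QQ)$ for the set of points whose forward orbit never meets the indeterminacy locus of $f$.
The \emph{arithmetic degree} of $x\in X_f(\QQ)$ is the exponential growth rate of an ample Weil height $h_H$ along the orbit:
\begin{equation}\label{eq:alpha}
\alpha_f(x)=\lim_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n}.
\end{equation}
The convergence of this sequence is itself part of a conjecture.

\begin{conjecture}[Kawaguchi--Silverman \cite{Sil,KSb}]
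The limit \eqref{eq:alpha} exists for every $x\in X_f(\QQ)$.
For a Zariski dense orbit, it equals the first dynamical degree $\lambda_1(f)$.
\end{conjecture}

Kawaguchi and Silverman proved convergence when $f$ is a morphism \cite{KSa}.
For rational maps, Matsuzawa proved it under the following condition on the orbit.

\begin{definition}
An orbit is \emph{generic} if it is infinite and no proper closed subset of $X$ contains infinitely many of its points.
\end{definition}

Our purpose is to give a simpler proof of his theorem, including the description of the limit.
The dynamical degrees $\lambda_i(f)$ are recalled in Definition~\ref{def:dyn}.

\begin{theorem}[{Matsuzawa \cite[Theorems 1.3 and 2.2]{Mat}}]\label{thm:main}
Let $X$ be a projective variety over $\QQ$, let $h_H$ be a Weil height for an ample divisor $H$, and let $f\colon X\dashrightarrow X$ be a dominant rational map.
Suppose that $x\in X_f(\QQ)$ has generic orbit. Then:
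\begin{enumerate}
\item the limit $\alpha_f(x)$ exists;
\item it equals $\mu_i(f)=\lambda_i(f)/\lambda_{i-1}(f)$ for some $1\le i\le\dim X$.
\end{enumerate}
\end{theorem}

The proof in \cite{Mat} rests on two substantial results.
One is Xie's theorem \cite{Xie}, obtained from estimates of mixed intersection numbers, that classes of the form
\[
(f^{2m})^*H+\mu_i^m\mu_{i+1}^mH-\e^m\mu_i^m(f^m)^*H\qquad(0<\e<1,\ m\gg0)
\]
are big on a birational model of $X$.
It yields recursive inequalities, and so a lower bound, for the heights.
The other is the upper bound of the growth rate by $\lambda_1(f)$, which goes back to \cite{Mat20}.
Recursive height inequalities were used earlier by Matsuzawa and Wang \cite{MW} for cohomologically hyperbolic maps.
More recently, Song, Xie and Yang \cite{SXY} proved (2) for Zariski dense orbits of endomorphisms, using canonical heights and Xie's results on the big cone.

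We use neither of these two results, nor any criterion for bigness.
The only inputs for (1) are the definition of the height, Northcott's theorem, and Hilbert's theorem on Hilbert functions.
The key step is Lemma~\ref{lem:double}.
It concerns polynomials in the coordinates of finitely many iterates of $f$, with a degree bound for each iterate.
A peak in the sequence of heights forces the dimension of such a space to double when a suitable one of the bounds is multiplied by a fixed constant $R$.
If \eqref{eq:alpha} diverges, there are peaks of $r$ different growth rates for any $r$, and we can assign them to $r$ different iterates.
Multiplying all the bounds by $R$ then multiplies the dimension by at least $2^r$, whereas Hilbert's theorem allows only $R^{\dim X}$ asymptotically.

For (2) we apply the same lemma to the three iterates $f^0,f^m,f^{2m}$, a choice taken from \cite{Xie,Mat}.
In place of estimates of mixed intersection numbers we use the linear analogue of a sumset inequality of Ruzsa.
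Its short proof, due to Petridis \cite{Pet} and adapted to vector spaces by Lecouvey \cite{Lec}, is given in Appendix~\ref{app}.
Two further ideas are classical.
Lemma~\ref{lem:peak} is a discrete version of the existence of P\'olya peaks in value distribution theory (see \cite{DrS}).
Bounding the height of a function by writing it as a quotient, found by a dimension count, is the auxiliary polynomial method of Diophantine approximation; Lemma~\ref{lem:double} uses it in contrapositive form.

\medskip
\noindent\textbf{Convention.}
\begin{itemize}
\item Varieties are irreducible and reduced, but need not be normal. We put $d=\dim X$.
\item The absolute logarithmic height on $\PP^N(\QQ)$ is denoted by $h$, and $h(z)=h(1:z)$ for $z\in\QQ$; see \cite[\S B.2]{HS}.
\item For finite-dimensional $\QQ$-subspaces $A,B$ of the function field $\QQ(X)$, we write $AB$ for the span of all products $ab$ with $a\in A$, $b\in B$. Powers refer to this product, and $A^0=\QQ$.
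\item A basis of such a subspace $A\ne0$ defines a rational map from $X$ to a projective space. If $Y$ is the closure of the image, then $M\mapsto\dim A^M$ is the Hilbert function of $Y$. By Hilbert's theorem \cite[Theorem I.7.5]{Har}, the limit
\begin{equation}\label{eq:hilbert}
\vol(A):=\lim_{M\to\infty}\frac{\dim A^M}{M^d/d!}
\end{equation}
exists and is finite. It equals $\deg Y$ when $\dim Y=d$.
\end{itemize}

\section{Peaks of the height and arithmetic degree}\label{sec:exist}

This section contains the proof of Theorem~\ref{thm:main}(1).

Replacing $H$ by a multiple and changing $h_H$ by a bounded function, we may assume that $X\subset\PP^N$ lies in no hyperplane, that $H$ is the hyperplane class, and that $h_H=h$.
Put
\[
x_n=f^n(x),\qquad a_n=\max\{1,h(x_n)\}.
\]
The points $x_n$ are distinct and defined over one number field, so $a_n\to\infty$ by Northcott's theorem.
By genericity, any given nonzero rational function is regular and nonzero at $x_n$ for all large $n$.

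Let $\xi_1,\dots,\xi_N\in\QQ(X)$ be the standard affine coordinates, and set
\[
V_k=\langle 1,\ \xi_1\circ f^k,\ \dots,\ \xi_N\circ f^k\rangle\subset\QQ(X)\qquad(k\ge0).
\]
We need two height estimates. First, the definition of $h$ gives
\begin{equation}\label{eq:coord}
a_n\le\sum_{i=1}^N h(\xi_i(x_n))\qquad(n\gg0).
\end{equation}
Second, for fixed $w,w'\in V_0^{e_0}\cdots V_\ell^{e_\ell}$ with $w\ne0$, we have
\begin{equation}\label{eq:quot}
h\Big(\frac{w'}{w}(x_n)\Big)\le\sum_{k=0}^{\ell}e_ka_{n+k}+O(1)\qquad(n\to\infty).
\end{equation}
Indeed, at each place $v$ of a number field of definition, the triangle inequality gives
\[
\max\{|w(x_n)|_v,|w'(x_n)|_v\}\le C_v\prod_{k=0}^{\ell}\max_i\{1,|\xi_i(x_{n+k})|_v\}^{e_k},
\]
where $C_v$ is independent of $n$ and equals $1$ for almost all $v$.
Taking logarithms and summing over $v$ gives \eqref{eq:quot}.

Each $\xi_i\circ f$ is a quotient of two elements of some $V_0^e$.
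Hence \eqref{eq:coord} and \eqref{eq:quot} show that $a_{n+1}/a_n$ is bounded above.
In particular,
\[
J:=\Big[\liminf_{n\to\infty}a_n^{1/n},\ \limsup_{n\to\infty}a_n^{1/n}\Big]\subset[1,\infty).
\]
We must show that $J$ is a single point.

\begin{lemma}\label{lem:peak}
For every $t\in J$ and every integer $\ell\ge1$, there are infinitely many $n$ such that
\[
a_{n+k}\le2t^ka_n\qquad\text{for all }|k|\le\ell.
\]
\end{lemma}

\begin{proof}
Put $b_n=a_nt^{-n}$ and $\theta=2^{1/\ell}$.
As $t\le\max J$, there are arbitrarily large $p$ with $b_p\ge\theta^{-p/2}$.
For such a $p$, put $c_n=b_n\theta^{-|n-p|}$.
As $t\ge\min J$, we have $\liminf c_n=0$.
Since $c_{n+1}/c_n$ is bounded above, there is $q>p$ such that $c_q,\dots,c_{q+\ell}$ are all smaller than $c_p$.

Choose $n\in\{0,\dots,q+\ell\}$ maximizing $c_n$. Then $n<q$.
Moreover
\[
b_n\theta^n\ge c_n\theta^p\ge c_p\theta^p\ge\theta^{p/2},
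\]
so $n$ tends to infinity with $p$.
Once $n\ge\ell$, we have $c_{n+k}\le c_n$ for all $|k|\le\ell$, and therefore $b_{n+k}\le\theta^{|k|}b_n\le2b_n$.
\end{proof}

From now on we put $R=8N$.

\begin{lemma}\label{lem:double}
Let $W=V_0^{e_0}\cdots V_\ell^{e_\ell}$, where $\ell\ge1$ and the $e_k$ are nonnegative integers.
Let $j$ be an index with $e_j>0$, and suppose that
\[
\sum_{k=0}^{\ell}e_kt^k\le3e_jt^j\qquad\text{for some }t\in J.
\]
Let $W'$ be the space obtained by replacing $e_j$ with $Re_j$.
Then $\dim W'\ge2\dim W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:peak}, infinitely many $n$ satisfy $a_{n+k}\le2t^{k-j}a_{n+j}$ for all $0\le k\le\ell$.
By \eqref{eq:coord}, one of the functions $u=\xi_i\circ f^j\in V_j$ satisfies $h(u(x_n))\ge a_{n+j}/N$ for infinitely many of these $n$.
Put $g=u^{7Ne_j}\neq 0$. For those $n$,
\[
h(g(x_n))\ge7e_ja_{n+j},\qquad\text{while}\qquad\sum_{k=0}^{\ell}e_ka_{n+k}\le6e_ja_{n+j}.
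\]
Since $a_{n+j}\to\infty$, it follows from \eqref{eq:quot} that $g$ is not a quotient of two elements of $W$.
Thus $W\cap gW=0$.
Both $W$ and $gW$ lie in $W'$, because $1\in V_j$ and $1+7N\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $J$ is not a point.
Fix $r$ with $2^r>R^d$, and choose $t_1<\dots<t_r$ in $J$.
Choose positive integers $q_1,\dots,q_r$ with
\[
t_i<q_i/q_{i+1}<t_{i+1}\qquad(1\le i<r).
\]
For each $j$, the sequence $i\mapsto q_it_j^i$ increases strictly up to $i=j$ and decreases strictly afterwards.
We can therefore fix $m\geq1$ so large that
\begin{equation}\label{eq:dominate}
R\sum_{i\ne j}q_i^mt_j^{im}\le q_j^mt_j^{jm}\qquad(1\le j\le r).
\end{equation}

Put $U_i=V_{im}^{q_i^m}$ and $U=U_1\cdots U_r$.
For $M\ge1$, pass from $U^M$ to $U^{RM}$ in $r$ steps, replacing the factor $U_j^M$ by $U_j^{RM}$ at step $j$.
Just before step $j$, the exponent of $V_{jm}$ is $Mq_j^m$, and the exponent of every other $V_{im}$ is at most $RMq_i^m$.
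By \eqref{eq:dominate}, Lemma~\ref{lem:double} applies to the index $jm$ with $t=t_j$.
So each step at least doubles the dimension, and
\[
\dim U^{RM}\ge2^r\dim U^M\qquad(M\ge1).
\]
Hence $\dim U^{R^k}\ge2^{rk}$ for all $k$.
But $\dim U^{R^k}=O(R^{dk})$ by \eqref{eq:hilbert}, which contradicts $2^r>R^d$.
\end{proof}

\section{Dynamical degrees and the value of the limit}\label{sec:value}

We now prove Theorem~\ref{thm:main}(2), with the notation of Section~\ref{sec:exist}.

\begin{definition}\label{def:dyn}
Let $\Gamma_m\subset X\times X$ be the closure of the graph of $f^m$, with projections $\pi_1,\pi_2$.
For $0\le i\le d$, put
\[
\deg_i(f^m)=(\pi_1^*H)^{d-i}\cdot(\pi_2^*H)^i,\qquad
\lambda_i=\lambda_i(f)=\lim_{m\to\infty}\deg_i(f^m)^{1/m}.
\]
The $\lambda_i$ are the \emph{dynamical degrees} of $f$.
The ratios $\mu_i=\lambda_i/\lambda_{i-1}$ are the \emph{cohomological Lyapunov exponents} of \cite{Xie}.
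\end{definition}

We use only the basic facts that these limits exist, are at least $1$, do not depend on $H$, and are log concave, that is, $\mu_1\ge\dots\ge\mu_d$ \cite{DS,Dang,Tru}.
For $s>0$, set
\[
P_m(s)=\sum_{i=0}^d\binom di\deg_i(f^m)\,s^{d-i},\qquad
\Lambda(s)=\max_{0\le i\le d}\lambda_is^{d-i}.
\]
For positive numbers $s_m$, the definition of $\lambda_i$ shows that
\begin{equation}\label{eq:limit}
s_m^{1/m}\to s>0\quad\Longrightarrow\quad P_m(s_m)^{1/m}\to\Lambda(s).
\end{equation}

Let $a,b$ be positive integers.
The projective variety attached to $V_0^aV_m^b$ is $\Gamma_m$ in its Segre--Veronese embedding of bidegree $(a,b)$, whose degree is $(a\pi_1^*H+b\pi_2^*H)^d$.
Also, $(f^m)^*$ is an injective $\QQ$-algebra endomorphism of $\QQ(X)$ that carries $V_k$ onto $V_{k+m}$.
Consequently
\begin{equation}\label{eq:vol}
\begin{gathered}
\vol(V_m^aV_{2m}^b)=\vol(V_0^aV_m^b)=b^dP_m(a/b),\\
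\vol(V_m^b)=\vol(V_0^b)=b^d\deg X\ge b^d.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $t=\alpha_f(x)$.
Take integers $m,k\ge1$ and put $\tau=\lceil t^m\rceil$, so that $t^m\le\tau\le2t^m$.
Consider the spaces
\[
W_i=V_0^{\tau^2}\,V_m^{R^i\tau}\,V_{2m}\qquad(i\ge1).
\]
Both $\tau^2$ and $t^{2m}$ are at most $R^i\tau t^m$.
So Lemma~\ref{lem:double} applies to every power $W_i^M$, with the index $m$, and gives $\vol(W_{i+1})\ge2\vol(W_i)$.
Since $W_1\supset V_0^{\tau^2}V_{2m}$, we obtain
\[
\vol(W_k)\ge2^{k-1}P_{2m}(\tau^2).
\]

For an upper bound, put $B=V_m^{R^k\tau}$, $A=V_0^{\tau^2}B$ and $C=V_{2m}$, so that $W_k=AC$.
Apply Lemma~\ref{lem:ruzsa} to $A^M,B^M,C^M$ and let $M\to\infty$. By \eqref{eq:vol},
\[
\vol(W_k)\le\frac{\vol(AB)\vol(BC)}{\vol(B)}\le2^dP_m\Big(\frac{\tau}{2R^k}\Big)P_m(R^k\tau).
\]
Thus
\begin{equation}\label{eq:three}
2^{k-1}P_{2m}(\tau^2)\le2^dP_m\Big(\frac{\tau}{2R^k}\Big)P_m(R^k\tau).
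\end{equation}
Fix $\e>0$ and put $k=\lceil\e m\rceil$.
Taking $m$-th roots and letting $m\to\infty$, we find from \eqref{eq:limit} that
\begin{equation}\label{eq:corner}
2^{\e}\Lambda(t)^2\le\Lambda(R^{-\e}t)\,\Lambda(R^{\e}t).
\end{equation}

Suppose that $t\notin\{\mu_1,\dots,\mu_d\}$.
The successive ratios $\mu_i/t$ of the sequence $(\lambda_it^{d-i})_i$ are nonincreasing and different from $1$, so this sequence has a unique largest term.
Hence $\Lambda$ agrees with a single monomial near $t$.
For small $\e$, the right side of \eqref{eq:corner} is then $\Lambda(t)^2$, a contradiction.
\end{proof}

\begin{remark}
The argument also gives the growth estimate that is applied to the dynamical Lang--Siegel problem in \cite[Section 3]{Mat}:
\emph{if $1<t<\alpha_f(x)$, then for each sufficiently large $m$ we have $a_{n+m}\ge t^ma_n$ for all large $n$.}

To see this, increase $t$ slightly so that it is none of the $\mu_i$, and put $b_n=a_nt^{-n}$.
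For the spaces $W_i^M$, the proof of Lemma~\ref{lem:double} uses $t\in J$ only to find infinitely many $n$ with $b_{n-m},b_{n+m}\le2b_n$.
So this condition alone implies \eqref{eq:three} for all $k$.
But \eqref{eq:corner} fails for a small $\e$, so \eqref{eq:three} fails for all large $m$ and $k=\lceil\e m\rceil$.
For such $m$, therefore,
\[
\max\{b_{n-m},b_{n+m}\}>2b_n\qquad(n\gg0).
\]
Since $b_n\to\infty$, every residue class modulo $m$ contains arbitrarily large $n$ with $b_{n-m}\le b_n$.
By induction, $b_{n+m}>2b_n$ holds in that class from such an $n$ onwards, which proves the estimate.
\end{remark}

\appendix

\section{Ruzsa's inequality}\label{app}

The following is the vector space version of Ruzsa's triangle inequality for sumsets.
The argument is that of Petridis \cite{Pet}, in the linear setting of Lecouvey \cite{Lec}.

\begin{lemma}\label{lem:ruzsa}
Any nonzero finite-dimensional subspaces $A,B,C\subset\QQ(X)$ satisfy
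\[
\dim(AC)\,\dim B\le\dim(AB)\,\dim(BC).
\]
\end{lemma}

\begin{proof}
Choose a nonzero subspace $Y\subset B$ minimizing $\rho=\dim(AY)/\dim Y$.
We show by induction on $\dim D$ that
\[
\dim(AYD)\le\rho\dim(YD)
\]
for every finite-dimensional subspace $D\subset\QQ(X)$.
This is clear for $D=0$.
Otherwise write $D=D'\oplus\langle c\rangle$ with $c\neq0$, and put $Z=\{y\in Y\mid cy\in YD'\}$.
Then $cZ=YD'\cap cY$ and $cAZ\subset AYD'\cap cAY$.
Also $\dim(AZ)\ge\rho\dim Z$ by the choice of $Y$. Hence
\begin{align*}
\dim(AYD)&\le\dim(AYD')+\dim(AY)-\dim(AZ)\\
&\le\rho\big(\dim(YD')+\dim Y-\dim Z\big)=\rho\dim(YD).
\end{align*}
Taking $D=C$, we conclude that
\[
\dim(AC)\le\dim(AYC)\le\rho\dim(YC)\le\frac{\dim(AB)}{\dim B}\dim(BC).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dang}
N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 1268--1310.

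\bibitem{DS}
T.-C. Dinh and N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. (2) \textbf{161} (2005), 1637--1644.

\bibitem{DrS}
D. Drasin and D. F. Shea, \emph{P\'olya peaks and the oscillation of positive functions}, Proc. Amer. Math. Soc. \textbf{34} (1972), 403--411.

\bibitem{Har}
R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{HS}
M. Hindry and J. H. Silverman, \emph{Diophantine Geometry: An Introduction}, Graduate Texts in Mathematics 201, Springer, 2000.

\bibitem{KSa}
S. Kawaguchi and J. H. Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5009--5035.

\bibitem{KSb}
S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

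\bibitem{Lec}
C. Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, Combinatorica \textbf{34} (2014), 331--358; arXiv:1109.0134.

\bibitem{Mat20}
Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. \textbf{142} (2020), 1797--1820.

\bibitem{Mat}
Y. Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang-Siegel problem}, arXiv:2407.03097.

\bibitem{MW}
Y. Matsuzawa and L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, arXiv:2212.05804.

\bibitem{Pet}
G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{Sil}
J. H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 647--678.

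\bibitem{SXY}
J. Song, J. Xie and S. Yang, \emph{Arithmetic degrees are cohomological Lyapunov multipliers}, arXiv:2507.17643.

\bibitem{Tru}
T. T. Truong, \emph{Relative dynamical degrees of correspondences over a field of arbitrary characteristic}, J. Reine Angew. Math. \textbf{758} (2020), 139--182.

\bibitem{Xie}
J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\end{thebibliography}

\end{document}
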